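# Symmetry-protected topological states of alkaline-earth-like fermions at arbitrarily strong spin exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raman-coupled alkaline-earth-like atoms have been proposed as a host for an interacting fermionic symmetry-protected topological (SPT) phase with invariant $K=2\in\mathbb Z_4$. Its survival at strong attractive spin exchange has rested on simulations of finite chains. We prove that, for flat bands and pure exchange, this phase stays gapped in the thermodynamic limit at every attractive coupling. An open chain has exactly four ground states, and we bound the charge gap in closed form. The phase also fills an open region around the entire attractive half-line, in which the bands disperse and a density interaction is present. The proof maps the atoms onto a five-state chain and uses planar percolation. It needs no small parameter and no numerical input.

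*Introduction.*— Interactions reduce the integer classification of one-dimensional chiral insulators to $\mathbb Z_4$ [1,2]. Building on Raman lattices for free fermions [3], Zhou *et al.* proposed to realize the class $K=2$ with the two clock states of $^{173}$Yb [4]. Their density-matrix renormalization group calculations, at $t_{\rm so}/t_s=0.4$, found that repulsive spin exchange destroys the phase, whereas attractive exchange does not do so in the range examined. Such calculations cannot exclude a transition at larger coupling or a gap that vanishes on longer chains.

Existing rigorous methods leave this question open. Stability theorems require weak interactions [5], and index theorems assume the gap [6]. The flat-band Creutz-Hubbard ladder reduces to a solvable Ising chain [7], but it has no orbital exchange. Recent nonperturbative results concern the Mott gap of the Hubbard model and fermions with a Lee-Yang property [8]. The purity criterion behind the proof of the Haldane gap [9–11] applies to chains that are not frustration free. Its finite-size input must be supplied separately, however, and a computation supplies it only for a bounded range of couplings.

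In this work, we prove that the SPT phase of Ref. [4] extends to arbitrarily strong attraction. We control all excitations, including the neutral ones, along the flat-band line. This provides the input of the purity criterion analytically and carries the gap to a neighborhood of that line.

*Model.*— We take the Hamiltonian of Ref. [4] without Zeeman fields, so that $U_0=U+V_{\rm ex}$. For each orbital $\alpha=g,e$, define $r_{i\alpha},l_{i\alpha}=(c_{i\alpha\uparrow}\pm c_{i\alpha\downarrow})/\sqrt2$. The hopping on $N$ sites becomes

$$H_0=-\sum_{i\alpha}\big[(t_s+t_{\rm so})\,r^\dagger_{i\alpha}l_{i+1,\alpha}+(t_s-t_{\rm so})\,l^\dagger_{i\alpha}r_{i+1,\alpha}+{\rm H.c.}\big].\tag1$$

The interaction on one site is $Un_gn_e+V_{\rm ex}\sum_{\sigma\sigma'}c^\dagger_{g\sigma}c^\dagger_{e\sigma'}c_{e\sigma}c_{g\sigma'}$. Introduce the orbital pseudospin $T_x+iT_y=\sum_\sigma c^\dagger_{g\sigma}c_{e\sigma}$, $T_z=(n_g-n_e)/2$, and let $n=n_g+n_e$. The exchange sum equals $n/2-T_x^2-T_y^2$. Up to a chemical potential and a constant, $H=H_0+\sum_io_i$ with

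$$o=\tfrac U4(n-2)^2-UT_z^2-V_{\rm ex}(T_x^2+T_y^2).\tag2$$

We work in the full Fock space. The protecting symmetries are number conservation and the antiunitary map $r\to r^\dagger$, $l\to-l^\dagger$. The bands are flat at $t_{\rm so}=t_s>0$, where we write $h=2t_s$ and $J=-V_{\rm ex}/2$.

*Gap at all attractive couplings.*— Our result is the following.

**Theorem.**

(i) Let $t_{\rm so}=t_s$ and $U=0$. For every $V_0>0$ there are $\Delta>0$ and $N_*$ such that each ring with $N\ge N_*$ and $-V_0\le V_{\rm ex}\le0$ has a unique ground state and a gap of at least $\Delta$. Every state away from half filling lies at least $\Delta_p/2$ above the ground state, where

$$\Delta_p=\sqrt{V_{\rm ex}^2/4+16t_s^2}-|V_{\rm ex}|/2.\tag3$$

(ii) Let $t_{\rm so}=t_s$, $U=0$ and $V_{\rm ex}<0$. Every sufficiently long open chain has exactly four ground states, and the gap above them has a positive lower bound independent of $N$. These states share one bulk state, and each edge orbital pair, $l_{1\alpha}$ or $r_{N\alpha}$, is either empty or doubly occupied.

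(iii) The half-line $\{(1,0,v):v\le0\}$ lies in a connected open set $\Omega$ of parameters $(t_{\rm so},U,V_{\rm ex})/t_s$ with the following property. On each compact subset of $\Omega$, all sufficiently long even rings, periodic or antiperiodic, have a unique ground state and a uniform gap.

The point $(1,0,0)$ is a free insulator with winding number of magnitude two. Every point of $\Omega$ is joined to it by a symmetric gapped path, and therefore belongs to the $K=2$ phase. Complete proofs are in the Supplemental Materials.

*Origin of the gap.*— For flat bands, the number of atoms on each bond $(r_i,l_{i+1})$ is conserved. At low energy a bond has five states. A nonlocal change of basis, extending those of Ref. [12] to include charge fluctuations, gives

$$H_c=-h\sum_bA_b+J\sum_b|s_b-s_{b+1}|^2 .\tag4$$

Here $s_b=(x_b,y_b)$ is either $0$ or one of four "colors" $\pm\mathbf e_1,\pm\mathbf e_2$, and $A=\sum_c(|0\rangle\langle c|+|c\rangle\langle0|)$, with $c$ running over the colors.

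At $h=0$ the five uniform configurations are degenerate. The value $0$ can fluctuate in four directions and a color in only one, so fluctuations favor $0$, as in entropic repulsion [13]. To turn this into a proof, we follow a single color through space-time. With the other colors removed, it would form an Ising model at zero field, whose minority value cannot percolate in the plane. The other colors push it strictly below this threshold for every $J/h$. Its clusters then have exponential tails, and monotonicity converts this decay into a gap.

Related comparisons have been used for loop models [14], and the percolation step has a classical counterpart [15]. Our version works in continuous time, through a block form of the decision-tree inequality of Ref. [16].

*Topological edge modes.*— By (ii), the left edge carries the doublet $|0\rangle$, $l^\dagger_{1g}l^\dagger_{1e}|0\rangle$. The antiunitary symmetry sends $l^\dagger_{1g}l^\dagger_{1e}$ to minus its adjoint. It thus exchanges the two states and squares to $-1$ on them, while both have the same fermion parity. This is the $K=2$ projective representation identified in Ref. [4]. Two of the four ground states are at half filling, and their degeneracy is exact at finite $N$.

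*Detection.*— Reference [4] suggested comparing the density profiles for $2N$ and $2N-2$ atoms. On the flat-band line, the two states have identical bulk factors. For ground states of definite edge charge, the difference is therefore exactly $2\delta_{i,1}$ or $2\delta_{i,N}$ at every $V_{\rm ex}<0$. The signal does not spread or weaken with the interaction. The bulk charge gap is at least $\Delta_p/2$, which behaves as $8t_s^2/|V_{\rm ex}|$ at strong coupling.

*Final remarks.*— We have shown that attractive exchange of any strength preserves the $K=2$ phase on and near the flat-band line. The neutral gap and the width of $\Omega$ are proved positive but are not evaluated, and both may shrink as $|V_{\rm ex}|$ grows. In particular, we have not shown that $\Omega$ reaches $t_{\rm so}/t_s=0.4$. The transition at repulsive exchange is outside the scope of the theorem.

## Supplemental Materials

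Sections A–D treat $t_{\rm so}=t_s$, $U=0$ and $J\ge0$. Section E proves (iii). Positive constants $c,C$ depend only on $h$ and on an upper bound for $J$.

### A. Conserved sectors and the five-state chain

Bond $b$ carries the modes $p_\alpha=r_{b\alpha}$ and $q_\alpha=l_{b+1,\alpha}$, with hopping $-h\sum_\alpha(p^\dagger_\alpha q_\alpha+{\rm H.c.})$. The pseudospin of a site is the sum of the pseudospins of its $l$ and $r$ halves. Each of these acts as a spin $1/2$ on a singly occupied half and vanishes otherwise. Hence the atom number $k_b$ on each bond is conserved, as are the edge occupations. Let $E_{\min}$ be the lowest energy in Fock space.

*Inert bonds.* Define

$$|D_\pm\rangle=\tfrac1{\sqrt2}(p_g^\dagger p_e^\dagger\pm q_g^\dagger q_e^\dagger)|0\rangle,\qquad |S\rangle=\tfrac1{\sqrt2}(p_g^\dagger q_e^\dagger-p_e^\dagger q_g^\dagger)|0\rangle .$$

For $k_b=2$ the hopping is $-2h(|D_+\rangle\langle S|+{\rm H.c.})$. The empty state, the full state and $|D_-\rangle$ are annihilated by the hopping and by both pseudospins. We call them inert; their projectors commute with $H$.

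Replace an inert state by $\cos\phi|D_+\rangle+\sin\phi|S\rangle$. Both pseudospins still have zero mean, so the energy changes by $-4h\sin\phi\cos\phi+2J\sin^2\phi$. The minimum of this expression is $J-\sqrt{J^2+4h^2}=-\Delta_p$. Thus any sector with an inert bond has energy at least $E_{\min}+\Delta_p$.

*Odd bonds.* We use Kramers positivity in the manner of Ref. [17]. In a Trotter product for $e^{-\beta H}$ with step $\epsilon$, write $e^{-2J\epsilon T_a^2}$, $a=x,y$, as a Gaussian average of $SU(2)$ rotations. For fixed Gaussian variables, the evolution is unitary on the edges and factorizes over bonds.

The one-particle matrix of a bond is a $2\times2$ quaternion matrix $(B_{uv})$, $u,v\in\{p,q\}$, with complex determinant one. Its singular values are therefore $\rho,\rho,\rho^{-1},\rho^{-1}$, with $\rho\ge1$. The norm of the $k$-particle evolution is $\rho^{2-|k-2|}$. Moreover $\rho^2\le\sum_{uv}|B_{uv}|^2$, and $|B_{uv}|^2$ is the amplitude from $v_g^\dagger v_e^\dagger|0\rangle$ to $u_g^\dagger u_e^\dagger|0\rangle$.

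Given $k=(k_b)$, form $k^+$ and $k^-$ by replacing every odd entry by $2$ and by $0$, respectively. The norm of the Trotter product in sector $k$ is at most

$$\mathbb E\prod_b\rho_b^{2-|k_b-2|}\le\prod_\pm\Big(\mathbb E\prod_{b:\,k_b^\pm=2}\rho_b^2\Big)^{1/2}.$$

Each average on the right is bounded by a sum of at most $4^N$ matrix elements of the Trotter product in sector $k^\pm$, with empty edges. Taking $\epsilon\to0$ and then $\beta\to\infty$, the lowest sector energies obey

$$E(k)\ge\tfrac12[E(k^+)+E(k^-)].$$

If some $k_b$ is odd, $k^-$ has an inert bond, so $E(k)\ge E_{\min}+\Delta_p/2$.

*Change of basis.* Below $E_{\min}+\Delta_p/2$, each bond is therefore either in $|D_+\rangle$, which we label $s_b=0$, or holds two orbital qubits $p_b,q_b$. The interaction between adjacent bonds is $J$ for each of them that holds qubits, plus $J(XX+YY)$ on the two facing qubits, where $X,Y,Z$ are Pauli matrices.

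Assign $R_c=1,iX,iY,iZ$ to the colors $\mathbf e_1,\mathbf e_2,-\mathbf e_2,-\mathbf e_1$. With $\sigma=x+y$ and $\tau=x-y$, we have $XR_cX=\sigma R_c$ and $YR_cY=\tau R_c$.

For a row of $L$ bonds, add reference qubits $q_0$ and $p_{L+1}$ at its ends. If $m$ bonds hold qubits, join each $q$ qubit to the next $p$ qubit present in a singlet. Then apply $R_{s_b}\otimes R_{s_b}$ to each such bond, apply $R_{c_*}$ to $p_{L+1}$, and multiply by $(-1)^m$. The resulting states $|s;c_*\rangle$ run once through all products of $m+1$ Bell states, so they form an orthonormal basis.

On facing qubits, $XX=-\sigma_b\sigma_{b+1}$ and $YY=-\tau_b\tau_{b+1}$, which gives the energy $J|s_b-s_{b+1}|^2$. Also $\langle S|R_c\otimes R_c=\langle S|$, and projecting the middle qubits of two singlets onto $|S\rangle$ leaves $-1/2$ times a singlet. The hopping thus becomes $-hA_b$, which proves Eq. (4) in the bulk.

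On an open chain, a singly occupied edge serves as the reference qubit and imposes a color as the end value. An empty or doubly occupied edge imposes the end value $0$. Its reference qubit is then a spectator that only doubles all multiplicities.

On a ring both reference qubits are spectators, and the four values of $c_*$ give equivalent copies of $H$. Take $c_*=\mathbf e_1$. These basis states are invariant under applying $iX$, or $iY$, to all qubits. Consequently

$$X_{q_0}X_{p_{L+1}}=-F_\tau,\qquad Y_{q_0}Y_{p_{L+1}}=-F_\sigma,$$

where $F_\tau$ reverses every $\tau_b$ and $F_\sigma$ every $\sigma_b$. The closing link has energy

$$J\big(|s_1|^2+|s_L|^2-F_\tau\sigma_1\sigma_L-F_\sigma\tau_1\tau_L\big).$$

Both $F$'s are conserved. When both equal $1$, we recover the periodic chain (4).

In the basis that diagonalizes all single-bond reversals, $\sigma_b$, $\tau_b$ and $A_b$ have nonnegative entries. Reversing the sign of a term $-J\sigma\sigma'$ or $-J\tau\tau'$ therefore cannot lower the lowest energy of an $F$ sector. The ground state of $H_c$ is unique and positive, so it has $F_\sigma=F_\tau=1$. Hence the fermion ring has the same ground energy as $H_c$, and its gap is at least the smaller of $\Delta_p/2$ and the gap of $H_c$.

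### B. Comparison with the Ising chain

Expanding $e^{-\beta H_c}$ in $h$ gives trajectories $s_b(t)$ with weight

$$h^{\#\text{jumps}}\exp\Big[-J\int\sum_b|s_b-s_{b+1}|^2dt\Big],$$

where jumps occur only between $0$ and a color. This is the limit of a lattice model with time step $\epsilon$ and temporal factor $1+\epsilon hA$. We apply the FKG, Holley and Griffiths inequalities and the Edwards-Sokal coupling [18] at small $\epsilon$, and then take the limit in a bounded region. All events used are continuous in the jump times outside a null set.

Given everything else, the weight of one line on a bounded time segment differs from its $J=0$ weight by a bounded factor. We call this *finite energy*. A *path* moves along lines, or between adjacent lines at equal times.

Let $\omega$ be the indicator of $s=\mathbf e_1$. For $\theta\ge0$, let $\nu_\theta$ be the measure on $\{0,1\}$-valued trajectories with weight

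$$h^{\#\text{jumps}}\exp\Big[-J\int\sum_b(\omega_b-\omega_{b+1})^2dt+\theta W\Big],\qquad W=\sum_b\int\mathbb 1\{\omega_b\equiv0\text{ on }[t,t+1]\}\,dt .$$

At $\theta=0$ this is the quantum Ising chain. The lattice weight of $\nu_\theta$ is log-supermodular. The measure is therefore positively associated, increasing in its boundary values and in any conditioning values, and decreasing in $\theta$.

**Lemma 1.** There is $\theta_0>0$, uniform for bounded $J$, such that for boundary values in $\{0,\mathbf e_1\}$ the law of $\omega$ is stochastically dominated by $\nu_{\theta_0}$.

*Proof.* Write $s=\omega\mathbf e_1+u$, where $u$ records the other colors. Then

$$|s-s'|^2=(\omega-\omega')^2+|u-u'|^2+2\omega\mathbb 1_{u'=-\mathbf e_1}+2\omega'\mathbb 1_{u=-\mathbf e_1}.$$

Summing over $u$, which must vanish where $\omega=1$, gives the Ising weight times a decreasing function $G[\omega]$. By FKG, it suffices to show that $Ge^{-\theta_0W}$ is also decreasing.

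It is enough to set $\omega=1$ on one interval $I$, with $|I|\le1/2$, inside a maximal interval $I'$ of zeros. If $|I'|<1$, $W$ does not change. Otherwise $W$ drops by at most $d+|I|$, where $d$ is the distance from $I$ to the nearer end of $I'$, capped at $1$. Meanwhile $G$ is multiplied by at most the probability, given $\omega$, that $u\equiv0$ on $I$.

Extend $I$ within $I'$ by margins of length up to $1$, and condition on $u$ outside this extension. One margin, say the earlier, has length $d$, and the other has length at least $1/4$. Wherever a margin reaches an end of $I'$, $u=0$ there. The total weight of trajectories on the extension is at most $C$.

Now count the trajectories that enter a color during the second half of the earlier margin or during $I$, and leave it during the first half of the later margin. The two unused halves accommodate any jumps needed to match the end values. These trajectories have weight at least $c(d+|I|)$. Hence $G$ is multiplied by at most $e^{-c(d+|I|)}$, as required. ∎

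### C. Exponential decay of clusters

Let $\Lambda_r=(\mathbb Z\times\mathbb R)\cap[-r,r]^2$. For $r\ge3$, let $a_r(\theta)$ be the probability that a path of 1's joins $\Lambda_2$ to $\partial\Lambda_r$, under $\nu_\theta$ with $\omega=1$ outside $\Lambda_{2r}$. Put $a_r=1$ for $r<3$ and $\bar a_r=\sum_{j=0}^{r-1}a_j$. The quantity $a_r$ decreases with both $r$ and $\theta$.

**Lemma 2.** $a_r(\theta_0)\le Ce^{-cr}$.

*Step 1: $a_r(\theta)\to0$ for every $\theta>0$.* Let $\nu^0_\theta$ and $\nu^1_\theta$ be the monotone infinite-volume limits with boundary values 0 and 1. They are ergodic and invariant under translations and reflections.

We first use Zhang's argument to show that the 1's do not percolate under $\nu^0_0$. We also need the Burton-Keane theorem: a translation-invariant measure with finite energy has at most one unbounded cluster of each value. Both tools apply on $\mathbb Z\times\mathbb R$ [19].

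Suppose the 1's percolate. Choose a centered box $Q$ that misses their unbounded cluster with probability less than $5^{-4}$. In a centered rectangle containing $Q$, let $f_v$ and $f_h$ be the probabilities that a path of 1's joins $Q$ to the top and to the right side. FKG and reflection symmetry give $(1-f_v)^2(1-f_h)^2<5^{-4}$, so at least one of them exceeds $4/5$.

By finite energy, $f_h\to0$ as the width grows at fixed height, and $f_v\to0$ as the height grows at fixed width. Both are continuous in the height. There are thus rectangles, arbitrarily large in both directions, with $f_v,f_h\ge4/5$.

Under $\nu_0^0$ the 0's stochastically dominate the 1's. With probability at least $1/5$, therefore, 1's join $Q$ to the top and bottom while 0's join it to both sides. By uniqueness of the unbounded clusters, the probability that two such arms of equal value are not connected within the rectangle tends to zero. We obtain a vertical crossing by 1's together with a horizontal crossing by 0's, which is impossible.

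Next, the pressure is convex in $\theta$ and independent of the boundary values. At each point of differentiability, $\nu_\theta^0$ and $\nu_\theta^1$ give the same probability to a unit window of zeros. Write this as the probability of a zero at one point of the window, times the conditional probability of the rest. Neither factor is larger for $\nu^1_\theta$, so the one-point probabilities agree. Since the two measures are ordered, they coincide.

Such points $\theta$ are dense. By monotonicity, $\nu^1_\theta$ is dominated by $\nu^0_0$ for all $\theta>0$, which proves Step 1.

*Step 2: a block inequality.* We adapt the argument of Ref. [16] so that its constants survive the limit $\epsilon\to0$. Partition the lattice sites into blocks. Let $f$ be an increasing Boolean function, determined by an algorithm that reveals whole blocks and reveals $B$ with probability $\delta_B$. For $\nu=\nu_\theta$, we claim that

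$$2\,{\rm Var}f\le\sum_B\delta_B\big[\nu(f|B\equiv1)-\nu(f|B\equiv0)\big].\tag{S1}$$

Sample the sites successively from their conditional laws, using independent uniform variables $\xi$. For a fixed order, the outcome is increasing in $\xi$. Take the blocks in the order chosen by the algorithm, and let it stop after $m$ blocks.

Let $\xi'$ be an independent set of uniform variables. Form $\omega^j$ in the same order, using $\xi$ on blocks $j+1,\dots,m$ and $\xi'$ elsewhere. Then $f(\omega^0)$ is the value found by the algorithm, and $\omega^m$ is an independent sample of $\nu$. Hence

$$2\,{\rm Var}f\le\mathbb E\sum_{j\le m}|f(\omega^j)-f(\omega^{j-1})|.$$

Condition on $\xi$ in the first $j-1$ blocks. This fixes those blocks, the next block $B$, and whether $j\le m$. Both $\omega^j$ and $\omega^{j-1}$ lie between the samples obtained by forcing $B\equiv0$ and $B\equiv1$.

In the upper sample, the first $j-1$ blocks have their $\nu$ marginal, and every block after $B$ uses fresh uniform variables. Its mean of $f$ is thus $\sum_\zeta\nu(\zeta)\nu(f|\zeta,B\equiv1)$, where $\zeta$ runs over configurations of the earlier blocks. This is at most $\nu(f|B\equiv1)$, because conditioning on $B\equiv1$ stochastically increases $\zeta$. The lower sample is treated in the same way, which proves (S1).

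Every configuration of $B$ gives a conditional mean of $f$ of at least $\nu(f|B\equiv0)$. Therefore

$$-{\rm Cov}(f,\mathbb 1_{B\equiv0})\ge\nu(B\equiv0)\,\nu(B\equiv1)\big[\nu(f|B\equiv1)-\nu(f|B\equiv0)\big].\tag{S2}$$

*Step 3: a differential inequality.* Let $f$ indicate the event defining $a_r$, and cut the lines into blocks of unit duration with a common offset. For $3\le k\le r$, determine $f$ by exploring the clusters of $\partial\Lambda_k$ inside $\Lambda_r$. By finite energy, $\nu(B\equiv0)$, $\nu(B\equiv1)$ and $1-a_r$ are at least $c$, for all explored blocks and all $\theta\le\theta_0$, uniformly in $\epsilon$.

A block at distance $d$ from $\partial\Lambda_k$ is revealed only if a path of 1's leads from its neighborhood to that distance. Monotonicity in the boundary values gives $\delta_B\le a_{\lfloor d/2\rfloor-1}$. Summing over $k$ yields at most $C\bar a_r$.

Combine (S1) with (S2) and average over the offset. The covariances add up to at most $-{\rm Cov}(f,W)=-da_r/d\theta$, so $-da_r/d\theta\ge c\,ra_r/\bar a_r$. Integrating and letting $\epsilon\to0$, we obtain

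$$a_r(\theta')\le a_r(\theta)\exp\big[-c(\theta'-\theta)\,r/\bar a_r(\theta)\big],\qquad\theta<\theta'\le\theta_0.\tag{S3}$$

*Step 4: iteration.* We follow Menshikov [20]. Choose $g_0$ to be the reciprocal of a large integer, so that $g_i=g_0^{2^i}$ satisfies $\sum_i(2/c)g_i\ln(1/g_i)\le\theta_0/4$. By Step 1 there is $r_0$ with $a_{r_0}(\theta_0/4)<g_0$. Put $r_{i+1}=r_i/g_i$.

If $a_{r_i}(\theta)\le g_i$, then $\bar a_{r_{i+1}}(\theta)\le2r_{i+1}g_i$. By (S3), increasing $\theta$ by $(2/c)g_i\ln(1/g_i)$ gives $a_{r_{i+1}}\le g_{i+1}$. Since $r_ig_i$ is constant, $a_r(\theta_0/2)\le Cr^{-1/2}$ for all $r$.

One more use of (S3) gives $a_r(3\theta_0/4)\le Ce^{-c\sqrt r}$, so that $\bar a_r$ is bounded. A last use gives the lemma. The condition on $r_0$ is open in $J$, so compactness makes the constants uniform on bounded intervals of $J\ge0$. ∎

### D. The bulk gap and the edge states

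Set $z=x^2-y^2\in\{-1,0,1\}$. In a bounded region, let $\langle\cdot\rangle_1$ and $\langle\cdot\rangle_2$ have boundary values $\mathbf e_1$ and $\mathbf e_2$. The ends of an open chain are kept at $0$ in all measures.

Call a measure $\langle\cdot\rangle$ *admissible* if $z$ is prescribed on the boundary, and each sign of $x$ or $y$ there is either fixed to $+$ or summed over. Ferromagnetic couplings of these signs through the exterior are allowed.

**Lemma 3.** If $O$ is a monomial in $x,y$ at a finite set of points $v$, then every admissible measure satisfies

$$|\langle O\rangle-\langle O\rangle_1|\le4\sum_v\mathbb P_1(\text{a path of color }\mathbf e_1\text{ joins }v\text{ to the boundary}).$$

*Proof.* Given $z$, the signs of $x$ and of $y$ form two independent Ising ferromagnets. As for the Blume-Capel model [18], summing over them leaves a monotone measure, which we now verify.

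Let $E_x$ and $E_y$ be the sets of lattice edges with $z=1$ and $z=-1$ at both ends. The weight of $z$ is a product of local factors and $\mathcal Z(E_x)\mathcal Z(E_y)$, where

$$\mathcal Z(E)=\mathbb E_0\prod_{e\in E}(1+\kappa_e\varsigma_e).$$

Here $\mathbb E_0$ averages over independent signs and $\varsigma_e$ is the product of the two signs on $e$. We have $\kappa_e=\tanh2J\epsilon$ on spatial edges. We have $\kappa_e=1$ on temporal edges, and on extra edges that tie fixed signs to an auxiliary $+$ spin.

The local factors are one-site terms, $\cosh2J\epsilon$ for each spatial edge in $E_x\cup E_y$, and the temporal kernel

$$\begin{pmatrix}1/2&\epsilon h&0\\ \epsilon h&1&\epsilon h\\0&\epsilon h&1/2\end{pmatrix}.$$

All are log-supermodular for small $\epsilon$. By Griffiths' inequalities, $\mathcal Z$ is increasing and log-supermodular in $E$. Also $E_x(z\vee z')\supseteq E_x(z)\cup E_x(z')$ and $E_x(z\wedge z')=E_x(z)\cap E_x(z')$, with $\vee$ and $\wedge$ interchanged for $E_y$. Holley's criterion thus places the law of $z$ between its laws under $\langle\cdot\rangle_2$ and $\langle\cdot\rangle_1$.

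Write $O=O_xO_y$. Its conditional mean is $\Phi_x\Phi_y$, with both factors in $[0,1]$. By Griffiths' inequalities, $\Phi_x$ increases and $\Phi_y$ decreases when $z$ increases or the boundary condition moves toward $\mathbf e_1$. A monotone coupling gives

$$|\langle O\rangle-\langle O\rangle_1|\le\langle O_x\rangle_1-\langle O_x\rangle_2+\langle O_y\rangle_2-\langle O_y\rangle_1 .$$

The symmetry $x\leftrightarrow y$, which is $\tau\to-\tau$, exchanges the two extreme measures. The right side is therefore the mean under $\langle\cdot\rangle_1$ of a function that is odd in $\tau$ and bounded by $4$.

Given $\sigma$, the signs $\tau$ form a ferromagnet with $+$ boundary values. Its Edwards-Sokal coupling bounds this mean by $4\sum_v\langle\tau_v\rangle_1$. Since $\langle y_v\rangle_1=0$, we have $\langle\tau_v\rangle_1=\langle x_v\rangle_1$. Finally, the Edwards-Sokal coupling for the signs of $x$ bounds $\langle x_v\rangle_1$ by the stated probability. ∎

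*Proof of (i).* Consider $H_c$ on a ring, or on an open chain with ends $0$, over times $[0,\beta]$. Put $r=\lfloor N/5\rfloor$ and divide time into slabs of thickness $4r+2$.

A path crossing a slab travels a distance $r$ from some point at the middle time of that slab. Under $\nu_{\theta_0}$, given anything outside the slab, this has probability at most $Na_r\le e^{-cr/2}$ for large $N$. By Lemma 1, a path of color $\mathbf e_1$ spans a time $t$ with probability at most $C_Ne^{-\Delta_ct}$, where $\Delta_c=c/10$ does not depend on $N$.

At time $0$, take a product vector $\chi$ whose factors are $|0\rangle$, $|\mathbf e_a\rangle$ or $|\mathbf e_a\rangle+|-\mathbf e_a\rangle$, with $a=1,2$. At time $\beta$, take $s=0$. These conditions are admissible, and the vectors $\chi$ span the Hilbert space. Let $\psi>0$ be the ground state, with energy $E_N$. As $\beta\to\infty$, Lemma 3 gives

$$\langle\chi|e^{-t(H_c-E_N)}O|\psi\rangle=\langle\chi|\psi\rangle\,\langle O(t)\rangle_1+\mathcal O(e^{-\Delta_ct}),$$

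with a prefactor that may depend on $N$. By linearity this holds for every $\chi$, including all $\chi\perp\psi$. The vectors $O\psi$ also span the Hilbert space. Hence the gap of $H_c$ is at least $\Delta_c$.

Section A now proves (i), including Eq. (3), because a state away from half filling has some $k_b\ne2$.

*Proof of (ii).* Empty or doubly occupied edges give four copies of the chain with ends $0$, whose gap we have just bounded. It remains to show that a singly occupied edge costs finite energy.

Let $E(s,s')$ be the ground energy with end values $s,s'$. The sign argument of Section A gives $E(\mathbf e_1,c_*)\ge E(\mathbf e_1,\mathbf e_1)$. Now interpolate with end values $\lambda\mathbf e_1$ and $\lambda'\mathbf e_1$, where $0\le\lambda,\lambda'\le1$. Then

$$\partial_\lambda E=2J(\lambda-\langle x_1\rangle).$$

The function $G$ of Lemma 1 remains decreasing, and finite energy gives $\mathbb P(s_1=-\mathbf e_1)\ge c$. Thus $\langle x_1\rangle\le p(\lambda,\lambda')-c$, where $p$ is the probability of $\omega_1=1$ in the Ising ground state with the same end values.

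Ising symmetry gives $p(\lambda,\lambda')+p(1-\lambda,1-\lambda')=1$, and $p$ increases with $\lambda'$. Therefore $\int_0^1p(\lambda,0)d\lambda\le1/2$ and $\int_0^1p(\lambda,\lambda)d\lambda=1/2$. Both $E(\mathbf e_1,0)$ and $E(\mathbf e_1,\mathbf e_1)$ thus exceed $E(0,0)$ by at least $2cJ$. The gap above the four ground states is at least $\min(\Delta_c,\Delta_p/2,2cJ)$. ∎

*Finite-size energy.* On a ring, $\partial_JE_N=N\langle|s_0-s_1|^2\rangle$. Conditioning on $z$ outside $\Lambda_{2r}$ gives an admissible measure inside it. By Lemmas 1–3, this local mean differs between rings of lengths $N$ and $2N$ by at most $Ce^{-cN}$. Integrating from $J=0$, where $E_N=-2hN$, we find

$$|E_{2N}-2E_N|\le CNe^{-cN}.\tag{S4}$$

### E. Away from the flat band

We use the criterion of Ref. [9], in the form given in Refs. [10,11]. Suppose that for even $N\ge4$ the partition function $Z(N,\beta)$ is a limit of traces ${\rm Tr}M^{N/2}$, with $M\ge0$ independent of $N$. Define

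$$P_s(N,\beta)=\frac{Z(2N,\beta)}{Z(N,\beta)^2},\qquad P_t(N,\beta)=\frac{Z(N,2\beta)}{Z(N,\beta)^2}.$$

Assume $P_s(N_0,\beta_0)\ge0.99$ and $P_t(2N_0,\beta_0)\ge0.99$ for some even $N_0\ge4$. Put $N_j=2^jN_0$, $\beta_j=2^j\beta_0$ and $u_j=20^{-2^j}/5$. Then, for all $j\ge0$ and all even $N\in[N_j,2N_j]$,

$$P_s(N_j,2\beta_j)\ge1-3u_j,\qquad P_t(N,\beta_j)\ge1-3u_j.\tag{S5}$$

Moreover, $P_t(N,\beta)\ge1-u$ with $u<1/2$ implies a unique ground state and a gap of at least $\beta^{-1}\ln[(1-u)/u]$. The extension to fermions through parity twists is due to Grover [10]. We verify the required representation for Eqs. (1) and (2).

*Transfer matrix.* Interchange $r$ and $l$ on odd sites. This gives two flavors, each with two orbitals, that hop with amplitudes alternating between $t_s\pm t_{\rm so}$. The operator $o$ is invariant under this interchange and under a phase change of either flavor.

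Multiply the fermions on site $j$ by $i^j$ and pass to Majorana operators $\gamma_{jk}$, $k=1,\dots,8$. Each hopping term becomes a real multiple of $i\gamma_{jk}\gamma_{j+1,k}$. The polynomial $o$ is even, and it has real coefficients because it is invariant under the antilinear map $c\to c^\dagger$.

Use a Jordan-Wigner representation with real $16\times16$ Clifford matrices $\Gamma_k$ and site parity $P=\Gamma_1\cdots\Gamma_8$. The hopping becomes $-(iP\Gamma_k)\otimes\Gamma_k$. Conjugating the odd sites by $e^{i\pi P/4}$ leaves $o$ unchanged and turns the hopping into $P\Gamma_k\otimes P\Gamma_k$ and $\Gamma_k\otimes\Gamma_k$ on alternate bonds.

Sign changes of the flavors now bring each bond to the form $-\sum_kC_k\otimes C_k$, with real, parity-odd matrices $C_k$ that repeat with period two. The closing bond carries an additional factor $\eta\prod_jP_j$. The sign $\eta=\pm1$ is the same for both flavors, since each has $N/2$ bonds of either amplitude. Its two values correspond to the two boundary conditions.

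In a Trotter product, expand each bond gate $1+\epsilon\sum_kC_k\otimes C_k$ into its terms. The trace on one site is then a real matrix $\mathcal F$, indexed by the histories of the adjacent even and odd bonds. It is the same on both sublattices. It vanishes unless the numbers of hopping events in the two histories have equal parity.

Let $M_0$ be the even block of $\mathcal F\mathcal F^{\mathsf T}$. Let $M_1$ be the odd block of the same product with $P$ inserted in each site trace. Both are positive semidefinite. Summing over the two values of $\prod_jP_j$ gives

$$Z_\eta={\rm Tr}M_0^{N/2}+\eta\,{\rm Tr}M_1^{N/2}$$

in the Trotter limit. The criterion therefore applies to $Z_+$.

*Proof of (iii).* On the flat-band half-line, the two boundary conditions are equivalent under $r_{N\alpha}\to-r_{N\alpha}$. By (i),

$$Z_+(N,\beta)=e^{-\beta E_N}\big[1+\mathcal O(16^Ne^{-\beta\Delta})\big].$$

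Take $\beta=6N/\Delta$. Since $e^6>16^2$, Eq. (S4) shows that $P_s(N,\beta)$ and $P_t(2N,\beta)$ both tend to $1$. Choose an even $N_0$ at which both exceed $0.99$. These two inequalities involve finitely many finite-dimensional traces, so they persist in an open ball of parameters. Equation (S5) holds throughout that ball.

To treat $Z_-$, note that at $(N_j,2\beta_j)$ one eigenvalue of $M_0\oplus M_1$ carries a fraction at least $1-3u_j$ of $Z_+$. This fraction increases with $N$, and the eigenvalue belongs to $M_0$ because $Z_->0$. Hence

$$Z_-(N,2\beta_j)\ge(1-6u_j)Z_+(N,2\beta_j).$$

As $Z_-\le Z_+$ always, both boundary conditions have $P_t(N,\beta_j)\ge1-9u_j$. Their ground states are unique, with gap at least $(\ln10)/\beta_0$, for all even $N\ge N_0$. The union of these balls along the half-line is the required set $\Omega$. ∎
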